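\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\r{\mathbb R}
\def\s{\mathbb S}
\def\D{\mathcal D}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}

\begin{document}

\begin{abstract}
We prove that every Riemannian manifold is isometric to a non-minimal biconservative submanifold of each simply connected space form of sufficiently large dimension. For compact manifolds we find a sharp inequality which governs the mean curvature functions of these embeddings.
\end{abstract}

\title[Biconservative isometric embeddings]{Isometric embeddings in space forms with divergence-free stress-bienergy tensor}
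\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M^m,g)$ be a submanifold of a Riemannian manifold, with second fundamental form $B$, and put $\tau=\trace B$. The submanifold is {\it biconservative} when
\begin{equation}\label{eq:bicons}
\Div A=\tfrac14\, d(f^2)\,,
\end{equation}
where $A=\langle B(\cdot,\cdot),\tau\rangle$ is the shape operator in the direction of $\tau$ and $f=|\tau|$ is the mean curvature function.

This notion is due to Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP}. As recalled in Section~\ref{sec:stress}, equation \eqref{eq:bicons} is the conservation law of the stress-bienergy tensor $S_2$, and it is the tangent part of the biharmonic equation. In codimension one it restricts the metric severely. By \cite{CMOP}, a biconservative surface of a space form $N^3(c)$ is locally rotational where $f\grad f\neq0$. Its mean curvature is then determined by the Gauss curvature, $K=c-3f^2/4$, and satisfies a further differential equation. The metrics which occur were characterized by Fetcu, Nistor and Oniciuc \cite{FNO}. For hypersurfaces of higher dimension see \cite{BSV}. For surfaces in higher codimension, \cite{MOR,Ni} contain classification and rigidity theorems under additional hypotheses. The subject is surveyed in \cite{Ch}.

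In this paper we ask what \eqref{eq:bicons} imposes on $g$ and on $f$ when the codimension is free. For the metric the answer is: nothing. Nash's embedding theorem holds within the class of biconservative submanifolds. Below, $n=n(m)$ depends only on $m\geq 2$, and $N^n(c)$ is the complete simply connected space form of curvature $c\in\r$.
\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:nash}.}
{\em Every Riemannian manifold $(M^m,g)$, compact or not, has a biconservative isometric embedding in $N^n(c)$ whose mean curvature is positive and non-constant. If $M$ is compact, it also has a pseudo-umbilical one with constant positive mean curvature.}
\vspace{2mm}

The mean curvature, on the other hand, is subject to a global obstruction. Let $M$ be compact. For a vector field $Y$, let $\mu(Y)\geq0$ be the largest eigenvalue of the trace-free symmetric part of $\nabla Y$. For a smooth function $f>0$, let $\theta(f)\in[0,\infty]$ be the infimum of the numbers $\theta\geq0$ such that
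\begin{equation}\label{eq:theta}
\frac{m-4}{4m}\int_M f^2\Div Y\;\leq\;\theta\int_M f^2\mu(Y)\qquad\text{for all smooth }Y.
\end{equation}
Note that $\theta(tf)=\theta(f)$ for every constant $t>0$.
\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:prescribed}.}
{\em Let $(M^m,g)$ be compact and let $f>0$ be smooth.
\begin{enumerate}
\item[(a)] If $\theta(f)<1$, then for all large $t$ there is a biconservative isometric embedding in $N^n(c)$ with mean curvature $tf$.
\item[(b)] If for arbitrarily large $t$ there are biconservative isometric immersions with mean curvature $tf$ in space forms of curvature $c$, of any dimensions, then $\theta(f)\leq1$.
\item[(c)] If $\ricci>(m-1)c\,g$, then some multiple of $f$ is the mean curvature of a biconservative isometric immersion in a space form of curvature $c$ if and only if $\theta(f)<1$.
\end{enumerate}}
\vspace{2mm}

When $m\neq4$, there are functions on both sides of the threshold on every compact manifold (Remark~\ref{rem:theta}). When $m=4$ the obstruction disappears, and the whole tensor $S_2$ can be made zero, with any sufficiently large mean curvature function (Remark~\ref{rem:four}).

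Both theorems rest on the following statement, which reduces the problem to the linear equation \eqref{eq:bicons} for an abstract tensor.
\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:shape}.}
{\em For every $(M^m,g)$ and $c\in\r$ there is a symmetric tensor $T_0>0$ such that every symmetric tensor $T>T_0$ is the tensor $A$ of an isometric embedding of $M$ in $N^n(c)$.}
\vspace{2mm}

The closest earlier result known to us is Gromov's theorem on isometric immersions with prescribed curvature \cite[Section~3.1]{Gr}, which prescribes the quartic form $|B(X,X)|^2$. Our proof of Theorem~\ref{teo:shape} follows the same pattern and uses Nash's twists \cite{N54} and the Nash--Gromov implicit function theorem. We claim no novelty for these tools. It then remains to find solutions of \eqref{eq:bicons} which exceed a given tensor. We treat compact and non-compact manifolds in separate sections. In the second case we adapt the Lax--Malgrange approximation scheme \cite{Ma} to a differential inequality, for which we prove unique continuation.

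The main open problem behind the notion is Chen's conjecture that biharmonic submanifolds of Euclidean space are minimal. It is known for hypersurfaces (see \cite{FHY}, where the Euclidean case is credited to Abraham) and for surfaces \cite{Su}. We do not settle the remaining cases. Our results concern only the tangent equation, and they show that in high codimension this equation alone excludes no metric.
\vspace{2mm}

{\bf Conventions.} Manifolds are connected, without boundary and of dimension $m\geq2$. Maps and tensors are smooth unless otherwise stated. Inequalities between symmetric $2$-tensors are pointwise inequalities of quadratic forms. We put $\Delta=-\trace\nabla^2$. For a vector field $Y$, we write $DY$ for the symmetric part of $\nabla Y$ and $D_0Y$ for the trace-free part of $DY$.

\section{The stress-bienergy tensor of an isometric immersion}\label{sec:stress}

The bienergy of a map $\varphi$ is $\frac12\int|\tau(\varphi)|^2$, where $\tau(\varphi)=\trace\nabla d\varphi$. Its stress-energy tensor, studied in \cite{Ji,LMO}, is
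\begin{align*}
S_2(X,Y)={}&\Big(\tfrac12|\tau|^2+\langle d\varphi,\nabla\tau\rangle\Big)\langle X,Y\rangle\\
&-\langle d\varphi(X),\nabla_Y\tau\rangle-\langle d\varphi(Y),\nabla_X\tau\rangle\,.
\end{align*}
For an isometric immersion $\tau$ is normal, so $\langle d\varphi(X),\nabla_Y\tau\rangle=-A(X,Y)$. Hence
\begin{equation}\label{eq:S2}
S_2=2A-\tfrac12f^2g\,,\qquad \trace A=f^2.
\end{equation}
We introduce the linear operator
$$
PT=\Div\big(T-\tfrac14(\trace T)\,g\big)
$$
on symmetric $2$-tensors. By \eqref{eq:S2}, the immersion is biconservative, that is $\Div S_2=0$, exactly when $PA=0$. It is {\it pseudo-umbilical} when $A$ is proportional to $g$.

If the ambient space has constant curvature $c$, the Gauss equation reads $\ricci=(m-1)c\,g+A-\sum_\alpha A_\alpha^2$, where the $A_\alpha$ are the shape operators of an orthonormal normal frame. Therefore
\begin{equation}\label{eq:gauss}
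A\geq\ricci-(m-1)c\,g\,.
\end{equation}

\section{Isometric embeddings with prescribed shape operator}

We fix the metric $g$ and, for a map $X:M\to\r^q$, we put
$$
\D(X)=\big(|X|^2,\ \langle dX,dX\rangle,\ -\langle\nabla^2X,\Delta X\rangle\big)\,,
$$
where $\nabla$ and $\Delta$ are those of $g$. The equation $\D(X)=(r^2,g,T)$ says that $X$ is an isometric immersion in $\r^q$, with image in $\s^{q-1}(r)$ and with $A=T$. The operator is additive over components:
\begin{equation}\label{eq:add}
\D\big((X,X')\big)=\D(X)+\D(X')\,.
\end{equation}

We use two known theorems. The first is Nash's \cite{N56} (see also \cite{Gu}): every Riemannian $m$-manifold embeds isometrically in an arbitrarily small ball of $\r^{\ell}$, where $\ell$ depends only on $m$. The second is the following.

\begin{theorem}[Nash, Gromov {\cite[Section~2.3.2]{Gr}}]\label{teo:gromov}
Let $\mathcal F$ be a smooth differential operator from maps $M\to\r^q$ to sections of a vector bundle. Suppose that, for all $X$ satisfying an open condition on jets of some finite order, the linearization of $\mathcal F$ at $X$ has a right inverse which is a linear differential operator, with coefficients depending smoothly on the jet of $X$. Let $X_0$ satisfy this condition. Then there are an integer $k$ and a continuous function $\varepsilon>0$ on $M$ such that, for every smooth section $E$ with $\sum_{j\leq k}|\nabla^jE|<\varepsilon$, the equation $\mathcal F(X)=\mathcal F(X_0)-E$ has a smooth solution.
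\end{theorem}

We call $X$ {\it $4$-free} if, at each point, $X$ and its partial derivatives of orders $1,\dots,4$ are linearly independent. This is an open condition on $4$-jets. We take $q=\binom{m+4}{4}+m$. The jets which are not $4$-free then have codimension $m+1$. By Thom's transversality theorem, $4$-free maps are dense in the Whitney topology.

\begin{lemma}\label{lem:inverse}
Theorem~\ref{teo:gromov} applies to $\D$ at every $4$-free map.
\end{lemma}
\begin{proof}
Let $X$ be $4$-free, and let $v_j$ be symmetric $j$-tensors, $j=0,\dots,4$, with $v_1=v_3=0$. There is a unique map $V$, with values in the span of $X$ and its derivatives up to order four, such that
$$
\langle V,\operatorname{Sym}\nabla^jX\rangle=v_j\,,\qquad j=0,\dots,4.
$$
It is linear in the $v_j$, with coefficients depending smoothly on the $4$-jet of $X$. Put $w_j=\langle V,\nabla^jX\rangle$. By the Ricci identities, $w_1=w_3=0$, $w_2=v_2$, and $w_4-v_4$ is a contraction of $v_2$ with the curvature tensor. By the Leibniz rule,
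$$
\langle\nabla V,\nabla X\rangle=-v_2\,,\qquad
\langle\nabla^2V,\nabla^2X\rangle=v_4+L_0v_2\,,
$$
where $L_0$ is a linear differential operator depending only on $g$. Hence the linearization of $\D$ at $X$ sends $V$ to
$$
\big(2v_0,\ -2v_2,\ 2\trace v_4+Lv_2\big)\,,
$$
for another such operator $L$. The trace from symmetric $4$-tensors to symmetric $2$-tensors is surjective, because its adjoint, the symmetric product with $g$, is injective. So it has a smooth algebraic right inverse. Given any value of the three components, we solve successively for $v_0$, $v_2$ and $v_4$. This gives the required right inverse.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $T>0$ be a symmetric tensor, $k$ an integer and $\varepsilon>0$ a continuous function. Then there is a map $Z:M\to\r^{m(m+1)^2}$ such that
$$
\D(Z)=(0,0,T)+E\,,\qquad\sum_{j\leq k}|\nabla^jE|<\varepsilon\,.
$$
\end{lemma}
\begin{proof}
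In local coordinates, let $\psi_l$, $1\leq l\leq m(m+1)/2$, be the functions $x^i$ and $x^i+x^j$, $i<j$. The tensors $d\psi_l^2$ form a basis of the symmetric $2$-tensors, and their sum is positive definite. After a linear change of coordinates, this sum equals $T$ at a given point. Near that point we then have $T=\sum_l b_l\,d\psi_l^2$ with smooth $b_l>0$.

Since $M$ has covering dimension $m$, we can refine these neighbourhoods to a locally finite cover by relatively compact open sets $U_\alpha$ which splits into $m+1$ families of pairwise disjoint sets. Choose $\chi_\alpha$ with compact support in $U_\alpha$ and $\sum\chi_\alpha^2=1$. With $a_{\alpha l}=\chi_\alpha\sqrt{b_{\alpha l}}/|d\psi_{\alpha l}|$, we obtain
$$
T=\sum_{\alpha,l}a_{\alpha l}^2\,|d\psi_{\alpha l}|^2\,d\psi_{\alpha l}^2\,.
$$
For one pair $(a,\psi)$ in this sum, consider $z=\lambda^{-2}a\,e^{i\lambda\psi}:M\to\mathbb C=\r^2$. Each derivative of $z$ is $e^{i\lambda\psi}$ times a polynomial in $1/\lambda$, up to order two, and
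$$
\nabla^2z=\big(-a\,d\psi^2+O(1/\lambda)\big)\,e^{i\lambda\psi}\,.
$$
The factor $e^{i\lambda\psi}$ cancels in all inner products. Hence
$$
\D(z)-\big(0,0,a^2|d\psi|^2d\psi^2\big)
$$
is a polynomial in $1/\lambda$ without constant term, whose coefficients are fixed compactly supported smooth tensors. Enumerate the pairs, and choose $\lambda$ for the $p$-th pair so large that the norms of this error and of its first $k$ derivatives have sum less than $2^{-p-1}\varepsilon$.

For each family and each $l$, add the corresponding maps $z$. Their supports are disjoint, so $\D$ is additive on the sum. We obtain $m(m+1)^2/2$ complex functions, which we take as the components of $Z$.
\end{proof}

We put $n=q+1+2\ell+m(m+1)^2$.

\begin{theorem}\label{teo:shape}
For every $(M^m,g)$ and $c\in\r$ there is a symmetric tensor $T_0>0$ such that every symmetric tensor $T>T_0$ is the tensor $A$ of an isometric embedding of $M$ in $N^n(c)$.
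\end{theorem}
\begin{proof}
Fix $r>0$ with $cr^2<1$. Choose a $4$-free map $X_0:M\to\r^q$ so close to zero that $|X_0|<r/2$ and $\langle dX_0,dX_0\rangle<g/2$. Put $\rho=(r^2/2-|X_0|^2)^{1/2}$. Since $\rho>|X_0|$, we have $d\rho^2\leq\langle dX_0,dX_0\rangle$. Thus
$$
g_1=g-\langle dX_0,dX_0\rangle-d\rho^2
$$
is a Riemannian metric. The sphere $\s^{2\ell-1}(r/\sqrt2)$ contains a flat torus of dimension $\ell$, and hence a small Euclidean $\ell$-ball. By Nash's theorem, there is an isometric embedding $X_1$ of $(M,g_1)$ in this sphere. By \eqref{eq:add},
$$
\D\big((X_0,\rho,X_1)\big)=(r^2,g,T_1)
$$
for some symmetric tensor $T_1$.

Let $k$ and $\varepsilon$ be given by Theorem~\ref{teo:gromov} at $X_0$, and let $T>T_1$. Lemma~\ref{lem:twist} gives $Z$ with $\D(Z)=(0,0,T-T_1)+E$, where $E$ is small enough for Theorem~\ref{teo:gromov}. So there is $X_0'$ with $\D(X_0')=\D(X_0)-E$. The map
$$
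X=(X_0',\rho,X_1,Z):M\to\r^n
$$
satisfies $\D(X)=(r^2,g,T)$. It is an embedding because $X_1$ is one.

Finally, $\s^{n-1}(r)$ is isometric to a geodesic sphere of $N^n(c)$, with principal curvature $\kappa=(r^{-2}-c)^{1/2}$. For a submanifold of this sphere, the tensor $A$ computed in $N^n(c)$ equals the one computed in the sphere plus $m\kappa^2g$. So the tensor $A$ of our embedding in $N^n(c)$ is $T-mc\,g$. Any $T_0>0$ with $T_0\geq T_1-mc\,g$ has the required property.
\end{proof}

\begin{remark}\label{rem:four}
By \eqref{eq:S2}, a non-minimal immersion has $S_2=0$ exactly when $m=4$ and it is pseudo-umbilical, as observed in \cite{Ji}. Take $T=f^2g/4$ in Theorem~\ref{teo:shape}. We find that every Riemannian $4$-manifold has an isometric embedding in $N^n(c)$ with $S_2=0$, whose mean curvature is any prescribed function $f>0$ with $f^2g>4T_0$. For the biharmonic submanifolds of this type in codimension two, see \cite{Mae}.
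\end{remark}

\section{Biconservative embeddings of compact manifolds}

Let $M$ be compact and $f>0$. A tensor with trace $f^2$ has the form $T=\frac{f^2}{m}g+Q$ with $Q$ trace-free, and $PT=0$ becomes
\begin{equation}\label{eq:Q}
\Div Q=\frac{m-4}{4m}\,d(f^2)\,.
\end{equation}
The weak form of this equation is
\begin{equation}\label{eq:Qweak}
\int_M\langle Q,D_0Y\rangle=\frac{m-4}{4m}\int_Mf^2\Div Y\qquad\text{for all smooth }Y.
\end{equation}
The operator $\Div D_0$ is elliptic and self-adjoint, and its kernel is the finite-dimensional space of conformal vector fields. So, if a $1$-form $\alpha$ is orthogonal to the conformal fields and $p>m$, there is $W$ with
\begin{equation}\label{eq:elliptic}
\Div D_0W=\alpha\,,\qquad\|D_0W\|_{C^0}\leq C\|\alpha\|_{L^p}\,.
\end{equation}

\begin{lemma}\label{lem:duality}
Let $\theta\geq0$.
\begin{itemize}
\item[(a)] If \eqref{eq:Q} has a trace-free solution $Q\geq-\theta\frac{f^2}{m}g$, then $\theta(f)\leq\theta$.
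\item[(b)] If $\theta(f)<\theta$, then \eqref{eq:Q} has a smooth trace-free solution $Q\geq-\theta\frac{f^2}{m}g$.
\end{itemize}
\end{lemma}
\begin{proof}
(a). The tensor $Q+\theta\frac{f^2}{m}g$ is non-negative and has trace $\theta f^2$. Hence
$$
\langle Q,D_0Y\rangle=\Big\langle Q+\theta\tfrac{f^2}{m}g,\,D_0Y\Big\rangle\leq\theta f^2\mu(Y)\,,
$$
and \eqref{eq:theta} follows from \eqref{eq:Qweak}.

(b). Choose $\theta'$ with $\theta(f)<\theta'<\theta$. On the space of integrable trace-free symmetric tensors $F$, the functional
$$
\sigma(F)=\theta'\int_Mf^2\lambda_{\max}(F)
$$
is sublinear and continuous. Applying \eqref{eq:theta} to $\pm Y$, we see that its left-hand side vanishes when $D_0Y=0$. So this left-hand side is a linear functional of $D_0Y$, dominated by $\sigma$. By the Hahn--Banach theorem, there is a trace-free $Q\in L^\infty$ which satisfies \eqref{eq:Qweak} and $\int\langle Q,F\rangle\leq\sigma(F)$ for all $F$. Take $F=\phi\,(\frac1mg-v\otimes v)$, where $v$ is a local unit $1$-form and $\phi\geq0$. Then $\lambda_{\max}(F)=\phi/m$, and we obtain $Q\geq-\theta'\frac{f^2}{m}g$ almost everywhere.

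It remains to smooth $Q$. Split it by a partition of unity, and mollify the components of each piece in a local orthonormal frame. This gives smooth trace-free tensors $Q_\delta$ with
$$
Q_\delta\geq-(\theta'+o(1))\tfrac{f^2}{m}g\qquad\text{as }\delta\to0.
$$
By Friedrichs' commutator lemma, $\alpha_\delta=\frac{m-4}{4m}d(f^2)-\Div Q_\delta$ tends to zero in $L^p$ for every finite $p$. Since $\alpha_\delta=\Div(Q-Q_\delta)$, it is orthogonal to the conformal fields. Let $W_\delta$ be given by \eqref{eq:elliptic}. For small $\delta$, the tensor $Q_\delta+D_0W_\delta$ is the required solution.
\end{proof}

\begin{theorem}\label{teo:prescribed}
Let $(M^m,g)$ be compact and let $f>0$ be smooth.
\begin{enumerate}
\item[(a)] If $\theta(f)<1$, then for all large $t$ there is a biconservative isometric embedding in $N^n(c)$ with mean curvature $tf$.
\item[(b)] If for arbitrarily large $t$ there are biconservative isometric immersions with mean curvature $tf$ in space forms of curvature $c$, of any dimensions, then $\theta(f)\leq1$.
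\item[(c)] If $\ricci>(m-1)c\,g$, then some multiple of $f$ is the mean curvature of a biconservative isometric immersion in a space form of curvature $c$ if and only if $\theta(f)<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a). Lemma~\ref{lem:duality}(b), with $\theta(f)<\theta<1$, gives a tensor $T>0$ with $\trace T=f^2$ and $PT=0$. By compactness, $t^2T>T_0$ for all large $t$. Theorem~\ref{teo:shape} gives an isometric embedding with $A=t^2T$. It is biconservative, and its mean curvature is $tf$.

(b) and (c). Consider a biconservative isometric immersion with mean curvature $tf$. The trace-free part $Q$ of $A/t^2$ solves \eqref{eq:Q} and, by \eqref{eq:gauss},
$$
Q\geq-\frac{f^2}{m}\,g+\frac{\ricci-(m-1)c\,g}{t^2}\,.
$$
Letting $t\to\infty$ in Lemma~\ref{lem:duality}(a), we get (b). If $\ricci>(m-1)c\,g$, the same lemma gives $\theta(f)<1$ for a single value of $t$. The converse in (c) follows from (a).
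\end{proof}

\begin{remark}\label{rem:theta}
If $m=4$ or $f$ is constant, then $\theta(f)=0$. Suppose $m\neq4$. Finiteness of $\theta(f)$ implies $\int f^2\Div Y=0$ for every conformal field $Y$, an identity of the type found by Kazdan and Warner \cite{KW}.

Let $h$ be a non-constant function orthogonal to the divergences of all conformal fields. Such functions exist because these are finitely many linear conditions. By \eqref{eq:elliptic}, $\frac{m-4}{4m}dh$ is the divergence of a trace-free tensor. Lemma~\ref{lem:duality}(a) then shows that $\theta(\sqrt{1+\delta h})\to0$ as $\delta\to0$.

In the opposite direction, fix a point $x$ and a field $Y$ with $DY=(m-4)g$ at $x$. Let $f_j^2$ be positive probability densities converging to the Dirac mass at $x$. The left-hand side of \eqref{eq:theta} tends to $(m-4)^2/4$, while $\int f_j^2\mu(Y)\to0$. So $\theta(f_j)\to\infty$, even if $M$ has no conformal fields.

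We do not decide the critical case $\theta(f)=1$ without the curvature hypothesis in (c).
\end{remark}

\section{Biconservative embeddings of non-compact manifolds}

On a non-compact manifold, $T_0$ may grow arbitrarily fast, and no multiple of $g$ need exceed it. We shall show that $PT=0$ still has solutions above any given tensor. For $m=4$, any large function times $g$ will do. In the next two lemmas we therefore assume $m\neq4$. Then $T\mapsto S=T-\frac14(\trace T)g$ is invertible, with
\begin{equation}\label{eq:ST}
T=S+\frac{\trace S}{4-m}\,g\,,\qquad PT=\Div S\,.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:bochner}
\Div\big(2DY-(\Div Y)g\big)=-\Delta Y+\ricci(Y)\,.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\Omega\subset M$ be open and connected. Let $Y$ be a distributional vector field on $\Omega$ such that $\langle Y,PT\rangle\geq0$ for every $T\geq0$ with compact support in $\Omega$. If $Y$ vanishes on a non-empty open set, then $Y=0$.
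\end{lemma}
\begin{proof}
Suppose $Y\neq0$. Choose a point $x$ outside the support of $Y$, but close to it. Then there are $0<2\delta<R$ such that $R$ is less than the injectivity radius at $x$, the closure of the ball $B_R(x)$ lies in $\Omega$, and $Y$ vanishes on $B_{2\delta}(x)$ but not on $B_R(x)$.

Let $\rho$ be the distance from $x$, and put $\nu=\grad\rho$ and $h=\Div\nu$. For a constant $k>0$, let $\phi(s)=e^{-k/(R-s)}$ for $s<R$ and $\phi(s)=0$ for $s\geq R$. Define $\psi$ along the radial geodesics by
$$
\nu\psi+h\psi=h\,\phi(\rho)\,,\qquad\psi=0\ \text{ for }\rho\geq R\,.
$$
The tensor
$$
S=\phi(\rho)\,(g-d\rho^2)+\psi\,d\rho^2
$$
is smooth away from $x$, vanishes outside $B_R(x)$, and satisfies
$$
\Div S=\big(-h\phi(\rho)+\nu\psi+h\psi\big)\,d\rho=0\,.
$$
Since $-\phi'\geq k\phi/R^2$ on $(0,R)$, on the set $\delta\leq\rho<R$ we have
$$
|\psi|\leq C\int_\rho^R\phi(s)\,ds\leq\frac{CR^2}{k}\,\phi(\rho)\,,
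$$
with $C$ independent of $k$. Let $T$ correspond to $S$ under \eqref{eq:ST}. On this set, the eigenvalues of $T/\phi(\rho)$ are
$$
\frac{3}{4-m}+O(1/k)\qquad\text{and}\qquad\frac{m-1}{4-m}+O(1/k)\,.
$$
For large $k$ they all have the same sign. Changing the sign of $T$ if necessary, we may assume $T>0$ there.

Multiply $T$ by a cut-off function with values in $[0,1]$, equal to $0$ on $B_\delta(x)$ and to $1$ outside $B_{3\delta/2}(x)$. We obtain a compactly supported $\widetilde T\geq0$. Since $P\widetilde T$ is supported where $Y$ vanishes, $\langle Y,P\widetilde T\rangle=0$. If $T'$ has compact support in $3\delta/2<\rho<R$, then $C'\widetilde T\pm T'\geq0$ for large $C'$. The hypothesis gives $\langle Y,PT'\rangle=0$.

By \eqref{eq:ST}, this means that $DY=0$ on that annulus, and hence on $B_R(x)$. By \eqref{eq:bochner} and elliptic regularity, $Y$ is a smooth Killing field on $B_R(x)$. It vanishes near $x$, so it vanishes on $B_R(x)$. This is a contradiction.
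\end{proof}

\begin{lemma}\label{lem:runge}
Let $M$ be non-compact, and let $K\subset K'$ be compact sets such that no component of $M\setminus K$ is relatively compact. Let $\beta$ be a symmetric tensor with $\beta<0$ on $K$. Then, for every integer $j$ and every $\varepsilon>0$, there is a tensor $T$ on $M$ with
$$
PT=0\,,\qquad T>\beta\ \text{ on }K'\,,\qquad\|T\|_{C^j(K)}<\varepsilon\,.
$$
\end{lemma}
\begin{proof}
First we show that $P$ is surjective on smooth sections. The operator $-\Delta+\ricci$ is elliptic and formally self-adjoint, and it has the unique continuation property \cite{Ar}. By Malgrange's theorem \cite{Ma}, such an operator is surjective on the smooth sections over a connected non-compact manifold. The claim follows from \eqref{eq:bochner} and \eqref{eq:ST}.

Let $\mathcal U$ be the set of tensors which satisfy the last two conditions of the lemma. It is convex and open in the Fr\'echet space of smooth symmetric tensors. Since $\beta<0$ near $K$, it contains a tensor $T_*$ which vanishes near $K$, namely a large multiple of $g$ times a suitable cut-off function.

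Suppose that $\mathcal U$ does not meet $\ker P$. By the Hahn--Banach theorem, there is a continuous linear functional $\Lambda$ which vanishes on $\ker P$ and is positive on $\mathcal U$. By the open mapping theorem, $\Lambda(T)=\langle Y,PT\rangle$ for a compactly supported distributional vector field $Y$.

If $T\geq0$ has compact support in $M\setminus K$, then $T_*+sT\in\mathcal U$ for all $s>0$. Hence $\Lambda(T)\geq0$. Each component of $M\setminus K$ leaves the compact support of $Y$, so Lemma~\ref{lem:unique} gives $Y=0$ on $M\setminus K$. But then $\Lambda(T_*)=0$, although $T_*\in\mathcal U$. This is a contradiction.
\end{proof}

\begin{proposition}\label{pro:large}
If $M$ is non-compact, then for every symmetric tensor $\beta$ there is a tensor $T>\beta$ with $PT=0$.
\end{proposition}
\begin{proof}
We may assume $m\neq4$. Exhaust $M$ by compact sets $\emptyset=K_0\subset K_1\subset\cdots$, each in the interior of the next, whose complements have no relatively compact component. Such an exhaustion is obtained from any other by filling in the relatively compact components of the complements and passing to a subsequence.

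Start with $T^{(0)}=0$. Suppose that $PT^{(j)}=0$ and that $T^{(j)}>\beta+g$ on $K_j$. Apply Lemma~\ref{lem:runge} to $K_j\subset K_{j+1}$ and the tensor $\beta+g-T^{(j)}$, and add the resulting solution to $T^{(j)}$. This gives $T^{(j+1)}$ with
$$
PT^{(j+1)}=0\,,\qquad T^{(j+1)}>\beta+g\ \text{ on }K_{j+1}\,,
$$
and $\|T^{(j+1)}-T^{(j)}\|_{C^j(K_j)}<2^{-j}$. The sequence converges smoothly on compact sets. Its limit satisfies $PT=0$ and $T\geq\beta+g$.
\end{proof}

We can now prove the embedding theorem.

\begin{theorem}\label{teo:nash}
Every Riemannian manifold $(M^m,g)$, compact or not, has a biconservative isometric embedding in $N^n(c)$ whose mean curvature is positive and non-constant. If $M$ is compact, it also has a pseudo-umbilical one with constant positive mean curvature.
\end{theorem}
\begin{proof}
Let $M$ be compact. By Remark~\ref{rem:theta}, there is a non-constant $f>0$ with $\theta(f)<1$, and Theorem~\ref{teo:prescribed}(a) gives the first embedding. For the second, apply Theorem~\ref{teo:shape} to $T=tg$, with $t$ a large constant.

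Let $M$ be non-compact. Choose $\beta\geq T_0$ with unbounded trace, and let $T$ be given by Proposition~\ref{pro:large}. Theorem~\ref{teo:shape} gives an isometric embedding with $A=T$. It is biconservative, and $f^2=\trace T$ is positive and unbounded.
\end{proof}

\begin{remark}
The second assertion needs some hypothesis such as compactness. By \eqref{eq:gauss}, a manifold whose scalar curvature is unbounded above has no isometric immersion with bounded mean curvature in a space form. The dimension $n$ obtained here is of order $m^4$, and we have not tried to make it optimal.
\end{remark}

\end{document}
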